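\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IS}{\ell^{\mathrm{IS}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A short proof of the large deviation principle for the intersection measure of Brownian motions on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
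Let $p$ independent Brownian motions be killed when they leave a domain $D\subset\R^d$.
Extending a theorem of K\"onig and Mukherjee to unbounded $D$, Mori proved a joint large deviation principle for their normalized intersection measure and occupation measures.
We give a short proof of this result, which needs no regularity of the boundary.
The super-exponential estimate is obtained, with an explicit rate, by applying the Hausdorff--Young inequality to the moment functions of one free Brownian motion.
The large deviation bounds then follow from a local argument that involves no approximate rate functions.
\end{abstract}

\section{Introduction}
\label{Sec_intro}

By the classical work of Dvoretzky, Erd\H{o}s, Kakutani and Taylor \cite{DEK50,DEK54,DEKT57}, the paths of $p$ independent Brownian motions $B^{(1)},\dots,B^{(p)}$ in $\R^d$ have common points exactly when $d-p(d-2)>0$.
In that case the common points carry a natural random measure, the \emph{intersection measure}, given symbolically by
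\[
 \IS_t(dx)=\prod_{i=1}^p\biggl(\int_0^t\delta_x(B^{(i)}_s)\,ds\biggr)dx .
\]

The formula suggests that if the normalized occupation measures are close to $(\psi^{(i)})^2dx$, then $t^{-p}\IS_t$ is close to $\prod_i(\psi^{(i)})^2dx$, even on the scale of large deviations.
By Donsker--Varadhan theory, the probability that this happens while all the motions stay in a domain $D$ should then be about
\[
 \exp\biggl\{-\frac t2\sum_{i=1}^p\int_D|\nabla\psi^{(i)}|^2dx\biggr\}.
\]
K\"onig and Mukherjee \cite{KM13} made this precise for bounded $D$, and Mori \cite{Mor20b} for unbounded $D$ with smooth boundary.
The difficulty is that the occupation measures are singular when $d\ge2$.
One has to mollify them and show that the resulting error in $\IS_t$ is super-exponentially small.

The purpose of this paper is to give a short proof of Mori's theorem.
The mollification error is controlled by one Fourier computation, with no heat kernel estimates and no case distinctions.
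The only large deviation result that we quote is the classical lower bound for the occupation measure of a single motion.

Section \ref{Sec_results} contains the statement, and Section \ref{Sec_relworks} compares our argument with earlier ones.
Section \ref{Sec_outline} formulates the super-exponential estimate and derives the one consequence of it that we use.
The estimate is proved in Section \ref{Sec_superexp}, the lower bound in Section \ref{Sec_lower}, and the upper bound in Section \ref{Sec_upper}.
Section \ref{Sec_stable} treats stable processes.

\subsection{Settings and main results}
\label{Sec_results}

Let $D\subset\R^d$ be a nonempty connected open set, and let $p\ge2$ be an integer with $d-p(d-2)>0$.
With $p'=p/(p-1)$, this condition reads
\begin{equation}
\label{eq_sub}
 d<2p' .
\end{equation}
Let $B^{(1)},\dots,B^{(p)}$ be independent standard Brownian motions with fixed starting points in $D$, and let $\tau^{(i)}_D$ be the exit time of $B^{(i)}$ from $D$.
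Put
\[
 \ell^{(i)}_t=\int_0^{t\wedge\tau_D^{(i)}}\delta_{B^{(i)}_s}\,ds,
 \qquad
 \PP_t=\PP\bigl(\,\cdot\,,\ t<\tau^{(1)}_D\wedge\dots\wedge\tau^{(p)}_D\bigr).
\]

We write $C_K$ for continuous functions with compact support.
The spaces $\M(D)$ of Radon measures and $\M_{\le1}(\cdot)$ of sub-probability measures carry the vague topology, and the space $\M_1(D)$ of probability measures carries the weak topology.
All of them are metrizable.
Functions and finite measures on $D$ are extended by zero to $\R^d$.

Let $q_\eps$ be the uniform probability density on $\{|x|<\eps\}$, and define a measure on $D$ by
\[
 \IS_{t,\eps}(dx)=\prod_{i=1}^p\bigl(q_\eps*\ell^{(i)}_t\bigr)(x)\,dx .
\]
The intersection measure $\IS_t$ is the random element of $\M(D)$ for which $\langle\IS_{t,\eps},f\rangle\to\langle\IS_t,f\rangle$ in probability as $\eps\to0$, for every $f\in C_K(D)$.
Its existence is known \cite{KM13,Mor20a}, and it also follows from our estimate (Remark \ref{Rmk_exist}).
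We study the tuple
\[
 Z_t=(t^{-p}\IS_t;\bL_t),
 \qquad\text{where }\ 
 \bL_t=(t^{-1}\ell^{(1)}_t,\dots,t^{-1}\ell^{(p)}_t).
\]

A \emph{rate function} on a space $\mathcal X$ is a map $\mathcal I:\mathcal X\to[0,\infty]$ whose level sets $\{\mathcal I\le a\}$ are closed.
It is \emph{good} if they are compact.
We say that $Z_t$ satisfies the \emph{large deviation principle} (LDP) under $\PP_t$ with rate function $\mathcal I$ if
\[
 \liminf_{t\to\infty}\frac1t\log\PP_t(Z_t\in G)\ge-\inf_G\mathcal I,
 \qquad
 \limsup_{t\to\infty}\frac1t\log\PP_t(Z_t\in F)\le-\inf_F\mathcal I
\]
for all open $G$ and all closed $F$.
These are the \emph{lower} and the \emph{upper bound}.
In the \emph{weak} LDP, the upper bound is required only for compact $F$.

For $\nu\in\M_{\le1}(\R^d)$ set
\[
 I(\nu)=
 \begin{cases}
  \frac12\int_D|\nabla\psi|^2dx & \text{if }\nu=\psi^2dx\text{ with }0\le\psi\in W^{1,2}_0(D),\\
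  \infty & \text{otherwise},
 \end{cases}
\]
and for $\bmu=(\mu^{(1)},\dots,\mu^{(p)})$ set $J(\bmu)=\sum_iI(\mu^{(i)})$.
If $J(\bmu)<\infty$, then the densities $(\psi^{(i)})^2$ of the $\mu^{(i)}$ belong to $L^p(\R^d)$, by \eqref{eq_sub} and Sobolev's inequality.
Hence $\Phi(\bmu)=\prod_i(\psi^{(i)})^2dx$ is a finite measure on $D$.
Define
\begin{equation}
\label{eq_bfI}
 \bI(\mu;\bmu)=
 \begin{cases}
  J(\bmu) & \text{if }J(\bmu)<\infty\text{ and }\mu=\Phi(\bmu),\\
  \infty & \text{otherwise}
 \end{cases}
\end{equation}
on the space $\mathcal X=\M(D)\times\M_1(D)^p$.

\begin{Thm}
\label{Thm_main}
Under $\PP_t$, the tuple $Z_t$ satisfies the weak LDP on $\mathcal X$ as $t\to\infty$, with rate function $\bI$.
\end{Thm}

For smooth $\partial D$ this is \cite[Theorem 1.1]{Mor20b}.
We also prove the stronger upper bound of that paper (see Theorem \ref{Thm_LDP}), and we recover \cite[Theorem 1.1]{KM13} in the following form.

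\begin{Prop}
\label{Prop_bdd}
If $D$ is bounded, then the full LDP holds in Theorem \ref{Thm_main}, and $\bI$ is good.
\end{Prop}

\subsection{Related works}
\label{Sec_relworks}

For the construction of intersection local times we refer to Geman, Horowitz and Rosen \cite{GHR84} and Le Gall \cite{LG92}.
Upper tails of the total mass were found by K\"onig and M\"orters \cite{KM02}, Chen \cite{Che04}, and Chen and Rosen \cite{CR05}; see also the monograph \cite{Che10}.

For the measure itself, the scheme of mollifying and then proving a super-exponential estimate is due to K\"onig and Mukherjee \cite{KM13}.
They expand the killed heat kernel in eigenfunctions, and so need $D$ to be bounded.
Mukherjee \cite{Muk17} treated two motions in $\R^3$ by a moment computation in the whole space.
Mori \cite{Mor20b} splits each time increment into short and long values, classifies the indices accordingly, and separates the space variables by the Chapman--Kolmogorov equation.

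The most recent proof known to us is Park's \cite[Section 2]{Par26}.
It gives the exponential approximation for free motions and all bounded measurable test functions, and serves to prove LDPs in a compactified topology that we do not consider.
That argument works in physical space, where it uses Gaussian kernel estimates and has to deal with integrands that are both singular and of mixed sign.
In Fourier space neither problem occurs, and absolute values can be taken at once.

Our tools are old.
Computing moments of local times by Fourier transform and time ordering goes back to Berman \cite{Ber69} and, for intersections, to \cite{GHR84}.
Mollification errors of intersection local times are estimated in this way in \cite{CR05}.
Reducing $p$ motions to one by independence and H\"older's inequality is the usual way of applying Le Gall's moment formula, as in \cite{KM13,Mor20b}.
What we add is the observation that the Hausdorff--Young inequality joins these two steps with no loss in the range \eqref{eq_sub}, and that the test function and the killing then cost nothing.
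We also replace the convergence of approximate rate functions, used in \cite{KM13,Mor20b}, by a covering argument of a standard kind (compare \cite[Section 4.1]{DZ98}).

\section{Proof outline}
\label{Sec_outline}

By \eqref{eq_sub} we may fix $\theta$ with $0<\theta<1-d/(2p')$.
The following is a quantitative form of \cite[Theorem 2.1]{Mor20b}.
We prove it in Section \ref{Sec_superexp}.

\begin{Thm}[Super-exponential estimate]
\label{Thm_superexp}
There is a constant $C=C(d,p,\theta)$ such that, for all $f\in C_K(D)$, all $t,\eps>0$ and all integers $k\ge1$,
\[
 \E\bigl|\langle\IS_{t,\eps}-\IS_t,f\rangle\bigr|^k
 \le e^{pt}(k!)^p\bigl(C\|f\|_\infty\eps^\theta\bigr)^k .
\]
\end{Thm}

We regard $\bL_t$ as a point of the compact space $\mathcal K=\M_{\le1}(\R^d)^p$.
Theorem \ref{Thm_superexp} is used only through the next statement, which says that $t^{-p}\IS_t$ behaves like a continuous function of $\bL_t$ near each point of finite energy.

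\begin{Prop}
\label{Prop_local}
Let $\bmu\in\mathcal K$ with $J(\bmu)<\infty$, let $W$ be an open neighborhood of $\Phi(\bmu)$ in $\M(D)$, and let $a>0$.
Then $\bmu$ has an open neighborhood $U$ in $\mathcal K$ such that
\[
 \limsup_{t\to\infty}\frac1t\log\PP\bigl(\bL_t\in U,\ t^{-p}\IS_t\notin W\bigr)\le-a .
\]
\end{Prop}

\begin{proof}
If the claim holds for finitely many sets $W$, it holds for their intersection.
So we may assume that $W=\{\nu:|\langle\nu,f\rangle-m|<2\delta\}$, where $f\in C_K(D)$, $\delta>0$ and $m=\langle\Phi(\bmu),f\rangle$.
For $\bnu\in\mathcal K$ put
\[
 F_\eps(\bnu)=\int_Df\prod_{i=1}^p(q_\eps*\nu^{(i)})\,dx,
 \qquad\text{so that}\qquad
 F_\eps(\bL_t)=t^{-p}\langle\IS_{t,\eps},f\rangle .
\]
If $\nu_n\to\nu$ in $\M_{\le1}(\R^d)$, then $q_\eps*\nu_n\to q_\eps*\nu$ boundedly and almost everywhere, because the sphere of radius $\eps$ about $x$ is $\nu$-null for almost every $x$.
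Thus $F_\eps$ is continuous.
Moreover $q_\eps*(\psi^{(i)})^2\to(\psi^{(i)})^2$ in $L^p(\R^d)$, so $F_\eps(\bmu)\to m$ as $\eps\to0$ by H\"older's inequality.

Fix $\eps$ so small that $|F_\eps(\bmu)-m|<\delta$ and $C\|f\|_\infty\eps^\theta\le\delta e^{-p-a}$, and let $U=\{|F_\eps-m|<\delta\}$.
On the event in question, $|\langle\IS_{t,\eps}-\IS_t,f\rangle|>\delta t^p$.
Apply Markov's inequality and Theorem \ref{Thm_superexp} with $k=\lfloor t\rfloor$.
Since $k!\le t^k$, the probability is at most $e^{pt-(p+a)\lfloor t\rfloor}$.
\end{proof}

Let $\mathcal Y=\M(D)\times\mathcal K$, and let $\overline\bI$ be the function on $\mathcal Y$ given by \eqref{eq_bfI}.
Vague convergence of probability measures to a probability measure is weak convergence, so $\mathcal X$ is a topological subspace of $\mathcal Y$.

\begin{Thm}
\label{Thm_LDP}
Under $\PP_t$, as $t\to\infty$, the tuple $Z_t$ satisfies
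\begin{enumerate}
\item[(i)] the LDP lower bound on $\mathcal X$ with the function $\bI$;
\item[(ii)] the LDP upper bound on $\mathcal Y$, for all closed sets, with the good rate function $\overline\bI$.
\end{enumerate}
\end{Thm}

Theorem \ref{Thm_main} follows at once.
Indeed, compact subsets of $\mathcal X$ are closed in $\mathcal Y$, and $\bI$ is lower semicontinuous as a restriction of $\overline\bI$.

The restriction map $\M_{\le1}(\R^d)\to\M_{\le1}(D)$ is continuous, and measures with $I<\infty$ are carried by $D$.
So (ii) also gives the upper bound for closed sets, with a good rate function, on $\M(D)\times\M_{\le1}(D)^p$.
This is \cite[Theorem 2.2 (ii)]{Mor20b}.

\section{Proof of Theorem \ref{Thm_superexp}: super-exponential estimate}
\label{Sec_superexp}

Write $\widehat g(\xi)=\int e^{\ii\xi\cdot x}g(x)\,dx$.
The idea is as follows.
The mollification error is a Fourier multiplier of size $(\eps|\xi|)^\theta$, while each Brownian increment contributes a factor $(1+|\eta|^2/2)^{-1}$.
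Condition \eqref{eq_sub} says precisely that this factor lies in $L^{p'}(\R^d)$.
Since the inequality is strict, there is enough spare decay to absorb the multiplier.
Concretely, our choice of $\theta$ gives
\begin{equation}
\label{eq_w}
 K:=\|w\|_{L^{p'}(\R^d)}<\infty,
 \qquad\text{where }\ 
 w(\eta)=\frac{(1+|\eta|)^{2\theta}}{1+|\eta|^2/2}.
\end{equation}

\begin{Prop}
\label{Prop_moment}
Let $B$ be a Brownian motion in $\R^d$ with any starting point, and let $\tau$ be a stopping time with $0\le\tau\le t$.
Let $\kappa\in L^1(\R^d)\cap L^\infty(\R^d)$ satisfy $|\widehat\kappa(\xi)|\le A(1+|\xi|)^\theta$ for all $\xi$.
Put
\[
 u(x)=\int_\tau^t\kappa(x-B_s)\,ds,
 \qquad
 H(x_1,\dots,x_k)=\E[u(x_1)\cdots u(x_k)] .
\]
Then $\|H\|_{L^p(\R^{dk})}\le e^t\,k!\,(KA)^k$.
\end{Prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{Thm_superexp}]
Let $0<\eps'<\eps$.
We have $|\widehat{q_\eps}|\le1$ and $|\widehat{q_\eps}(\xi)-1|\le\min\{2,\eps|\xi|\}\le2(\eps|\xi|)^\theta$.
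So Proposition \ref{Prop_moment} applies to $q_\eps$ and $q_{\eps'}$ with $A=1$, and to $q_\eps-q_{\eps'}$ with $A=4\eps^\theta$.

By telescoping, $\langle\IS_{t,\eps}-\IS_{t,\eps'},f\rangle$ is a sum of $p$ terms $\int f\prod_i(\kappa_i*\ell^{(i)}_t)\,dx$.
In each term, one $\kappa_i$ equals $q_\eps-q_{\eps'}$ and the others are $q_\eps$ or $q_{\eps'}$.
To remove the killing, write as in Hunt's formula
\[
 \kappa_i*\ell^{(i)}_t(x)
 =\int_0^t\kappa_i(x-B^{(i)}_s)\,ds-\int_{t\wedge\tau^{(i)}_D}^t\kappa_i(x-B^{(i)}_s)\,ds .
\]
This leaves a signed sum of $p2^p$ terms $Y=\int fu_1\cdots u_p\,dx$, where $u_1,\dots,u_p$ are independent and each has the form in Proposition \ref{Prop_moment}.
Let $H_i$ be the moment function of $u_i$.
For even $k$, Fubini's theorem, independence and H\"older's inequality give
\[
 \E|Y|^k=\E Y^k
 =\int_{\R^{dk}}f^{\otimes k}H_1\cdots H_p
 \le\|f\|_\infty^k\prod_{i=1}^p\|H_i\|_{L^p}
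 \le e^{pt}(k!)^p\bigl(4K^p\|f\|_\infty\eps^\theta\bigr)^k .
\]
By Minkowski's inequality, for even $k$,
\begin{equation}
\label{eq_cauchy}
 \E\bigl|\langle\IS_{t,\eps}-\IS_{t,\eps'},f\rangle\bigr|^k
 \le e^{pt}(k!)^p\bigl(p2^{p+2}K^p\|f\|_\infty\eps^\theta\bigr)^k .
\end{equation}
Now let $\eps'\to0$ and use Fatou's lemma.
For odd $k$, apply Jensen's inequality to the bound for $k+1$ and use $(k+1)!\le2^kk!$.
The theorem follows with $C=p4^{p+1}K^p$.
\end{proof}

\begin{Rmk}
\label{Rmk_exist}
The proof of \eqref{eq_cauchy} works for every bounded Borel function $f$, and it also constructs $\IS_t$.
Taking $k=2$ shows that $\langle\IS_{t,\eps},f\rangle$ converges in $L^2(\PP)$, and almost surely along $\eps=2^{-n}$.
Apply this to $f=1$ and to a countable uniformly dense subset of $C_K(D)$.
It follows that $\IS_{t,2^{-n}}$ almost surely has a vague limit, which is $\IS_t$.
\end{Rmk}

\subsection{Proof of Proposition \ref{Prop_moment}}

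The function $H$ is bounded and integrable.
By Fubini's theorem and ordering of the times,
\begin{equation}
\label{eq_Hhat}
 \widehat H(\xi_1,\dots,\xi_k)
 =\prod_{j=1}^k\widehat\kappa(\xi_j)\sum_{\sigma\in\mathfrak S_k}h(\xi_{\sigma(1)},\dots,\xi_{\sigma(k)}),
\end{equation}
where
\[
 h(\xi_1,\dots,\xi_k)=\E\int_{\tau<s_1<\dots<s_k<t}\exp\Bigl\{\ii\sum_{j=1}^k\xi_j\cdot B_{s_j}\Bigr\}\,ds_1\cdots ds_k .
\]
Put $\eta_j=\xi_j+\dots+\xi_k$, $\eta_{k+1}=0$ and $s_0=\tau$, so that
\[
 \sum_{j=1}^k\xi_j\cdot B_{s_j}=\eta_1\cdot B_\tau+\sum_{j=1}^k\eta_j\cdot(B_{s_j}-B_{s_{j-1}}).
\]
Substitute $r_j=s_j-s_{j-1}$.
The strong Markov property at $\tau$ and the independence of increments give
\[
 |h(\xi_1,\dots,\xi_k)|
 \le\int_{(0,\infty)^k}1_{\{r_1+\dots+r_k<t\}}\prod_{j=1}^ke^{-r_j|\eta_j|^2/2}\,dr
 \le e^t\prod_{j=1}^k\frac1{1+|\eta_j|^2/2},
\]
where we bounded the indicator by $e^{t-r_1-\dots-r_k}$.
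Since $\xi_j=\eta_j-\eta_{j+1}$, we have Peetre's inequality $1+|\xi_j|\le(1+|\eta_j|)(1+|\eta_{j+1}|)$.
Therefore
\[
 \Bigl|\prod_{j=1}^k\widehat\kappa(\xi_j)\Bigr|\,|h(\xi_1,\dots,\xi_k)|\le e^tA^k\prod_{j=1}^kw(\eta_j).
\]
The map $(\xi_j)\mapsto(\eta_j)$ has Jacobian $1$, so the right side has $L^{p'}(\R^{dk})$ norm $e^t(KA)^k$.
By symmetry, the same bound holds for each of the $k!$ terms of \eqref{eq_Hhat}.
Finally $1<p'\le2$, so the Hausdorff--Young inequality for the inverse transform yields
\[
 \|H\|_{L^p}\le(2\pi)^{-dk/p'}\|\widehat H\|_{L^{p'}}\le e^t\,k!\,(KA)^k. \tag*{\qed}
\]

\section{Large deviation lower bound}
\label{Sec_lower}

In this section and the next, $B$, $\tau_D$ and $\ell_t$ without superscript refer to one of the $p$ motions, started at $x_0\in D$.
We use the lower bound of Donsker and Varadhan \cite{DV75} in its form for killed processes.

\begin{Thm}[{\cite[Proposition 4.1]{Tak98}; see also \cite[Section 6.4]{FOT11}}]
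\label{Thm_DV}
For every open $G\subset\M_1(D)$ and every $\nu\in G$,
\[
 \liminf_{t\to\infty}\frac1t\log\PP(t^{-1}\ell_t\in G,\ t<\tau_D)\ge-I(\nu).
\]
\end{Thm}

We need to quote this only for bounded smooth domains.
For general $D$ and $\nu=\psi^2dx$ with $I(\nu)<\infty$, approximate $\psi$ in $W^{1,2}$ by $\phi\in C_K^\infty(D)$ with $\|\phi\|_2=1$.
Then apply the theorem to $\phi^2dx$ in a bounded smooth subdomain that contains $x_0$ and the support of $\phi$.

\begin{proof}[Proof of Theorem \ref{Thm_LDP} (i)]
Let $G\subset\mathcal X$ be open, and let $(\Phi(\bmu);\bmu)\in G$ with $J(\bmu)<\infty$.
Choose open neighborhoods $W$ of $\Phi(\bmu)$ in $\M(D)$ and $U=U_1\times\dots\times U_p$ of $\bmu$ in $\mathcal K$ such that $(W\times U)\cap\mathcal X\subset G$.
After shrinking $U$, we may assume that Proposition \ref{Prop_local} holds with $a=J(\bmu)+1$.
By independence,
\[
 \PP_t(Z_t\in G)
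 \ge\prod_{i=1}^p\PP\bigl(t^{-1}\ell^{(i)}_t\in U_i,\ t<\tau^{(i)}_D\bigr)
 -\PP\bigl(\bL_t\in U,\ t^{-p}\IS_t\notin W\bigr).
\]
The product is at least $e^{-tJ(\bmu)-o(t)}$ by Theorem \ref{Thm_DV}, and the subtracted term is at most $e^{-t(J(\bmu)+1)+o(t)}$.
Hence $\liminf_{t\to\infty}t^{-1}\log\PP_t(Z_t\in G)\ge-J(\bmu)$.
\end{proof}

\section{Large deviation upper bound}
\label{Sec_upper}

We begin with two standard facts, and include the proofs because we need them on an arbitrary domain.

\begin{Lem}
\label{Lem_good}
The functions $I$ on $\M_{\le1}(\R^d)$ and $\overline\bI$ on $\mathcal Y$ are good rate functions.
\end{Lem}

\begin{proof}
Let $0\le\psi_n\in W^{1,2}_0(D)$ with $\|\psi_n\|_2\le1$ and $\sup_n\|\nabla\psi_n\|_2<\infty$.
A subsequence converges weakly in $W^{1,2}_0(D)$ to some $\psi\ge0$, and neither norm increases in the limit.
By \eqref{eq_sub} and the Rellich--Kondrachov theorem on balls of $\R^d$, it also converges in $L^{2p}_{\mathrm{loc}}(\R^d)$.
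Thus $\psi_n^2\to\psi^2$ in $L^p_{\mathrm{loc}}(\R^d)$, which proves the claim for $I$.
Given $p$ such sequences, H\"older's inequality shows that the products of the squares converge in $L^1_{\mathrm{loc}}(\R^d)$.
This proves the claim for $\overline\bI$.
\end{proof}

\begin{Lem}
\label{Lem_upper}
If $\mu\in\M_{\le1}(\R^d)$ and $-\infty<a<I(\mu)$, then $\mu$ has an open neighborhood $U$ such that
\[
 \limsup_{t\to\infty}\frac1t\log\PP(t^{-1}\ell_t\in U,\ t<\tau_D)\le-a .
\]
\end{Lem}

\begin{proof}
Extend $I$ by $+\infty$ to all signed Radon measures on $\R^d$, with the vague topology.
It is lower semicontinuous by Lemma \ref{Lem_good}, and convex by the convexity inequality for gradients \cite[Theorem 7.8]{LL01}.
The Fenchel--Moreau theorem \cite[Lemma 4.5.8]{DZ98} therefore gives $V\in C_K(\R^d)$ with
\[
 \langle\mu,V\rangle>\Lambda+a,
 \qquad\text{where }\ 
 \Lambda=\sup_\nu\{\langle\nu,V\rangle-I(\nu)\}\ge0 .
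\]
Let $U=\{\nu:\langle\nu,V\rangle>\Lambda+a\}$.

The Feynman--Kac semigroup $P_sg(x)=\E_x[e^{\langle\ell_s,V\rangle}g(B_s);\,s<\tau_D]$ is the self-adjoint semigroup on $L^2(D)$ associated with the form $\frac12\int|\nabla\psi|^2-\int V\psi^2$ on $W^{1,2}_0(D)$; see \cite[Sections 4.4 and 6.1]{FOT11}.
By the definition of $\Lambda$, this form is at least $-\Lambda\|\psi\|_2^2$.
So $P_s$ has operator norm at most $e^{s\Lambda}$.
If $\gamma$ denotes the density of $B_1$, then for $s\ge1$
\[
 P_s|V|(x_0)\le e^{\|V\|_\infty}\int_D\gamma\,P_{s-1}|V|\,dx\le e^{\|V\|_\infty}\|\gamma\|_2\|V\|_2\,e^{s\Lambda}.
\]
The left side is bounded for $s\le1$, so $P_s|V|(x_0)\le ce^{s\Lambda}$ for all $s\ge0$ and some constant $c$.
On $\{t<\tau_D\}$ we have $e^{\langle\ell_t,V\rangle}=1+\int_0^tV(B_s)e^{\langle\ell_s,V\rangle}ds$, whence
\[
 \E\bigl[e^{\langle\ell_t,V\rangle};\,t<\tau_D\bigr]\le1+\int_0^tP_s|V|(x_0)\,ds\le(1+ct)e^{t\Lambda}.
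\]
By Markov's inequality, $\PP(t^{-1}\ell_t\in U,\ t<\tau_D)\le(1+ct)e^{-ta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_LDP} (ii)]
Goodness is Lemma \ref{Lem_good}.
Let $F\subset\mathcal Y$ be closed.
There is nothing to prove if $\inf_F\overline\bI=0$, so let $0<a<\inf_F\overline\bI$.
Since $\mathcal K$ is compact, it suffices to find for each $\bmu\in\mathcal K$ an open neighborhood $U$ with
\begin{equation}
\label{eq_cover}
 \limsup_{t\to\infty}\frac1t\log\PP_t(Z_t\in F,\ \bL_t\in U)\le-a .
\end{equation}

If $J(\bmu)>a$, choose real numbers $a_i<I(\mu^{(i)})$ with sum $a$.
Let $U$ be the product of the neighborhoods given by Lemma \ref{Lem_upper}.
Then \eqref{eq_cover} follows by independence.

If $J(\bmu)\le a$, then $(\Phi(\bmu);\bmu)\notin F$, so this point has an open neighborhood $W\times U$ disjoint from $F$.
The event in \eqref{eq_cover} then forces $t^{-p}\IS_t\notin W$.
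After shrinking $U$, Proposition \ref{Prop_local} gives \eqref{eq_cover}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_bdd}]
Let bars over sets denote closures in $\mathcal Y$.
When $D$ is bounded, every vague limit in $\R^d$ of elements of $\M_1(D)$ has mass one.
Such a limit lies in $\M_1(D)$ whenever $I$ is finite at it.
Thus $\overline\bI=\infty$ on $\overline{\mathcal X}\setminus\mathcal X$.
It follows that $\{\bI\le a\}=\overline{\mathcal X}\cap\{\overline\bI\le a\}$ is compact, and that $\inf_{\overline F}\overline\bI=\inf_F\bI$ for every $F$ closed in $\mathcal X$.
Now apply Theorem \ref{Thm_LDP} (ii) to $\overline F$.
\end{proof}

\section{Large deviation principle for stable processes}
\label{Sec_stable}

Mori \cite[Section 6]{Mor20b} also considers stable processes, and our proof covers them.
Let $0<\alpha<2$, $\alpha<d$ and $d-p(d-\alpha)>0$; the last condition reads $d<\alpha p'$.
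Replace the Brownian motions by L\'evy processes with characteristic exponent $|\eta|^\alpha$.
Replace $W^{1,2}_0(D)$ by the closure of $C_K^\infty(D)$ in $W^{\alpha/2,2}(\R^d)$, and $\frac12\int|\nabla\psi|^2$ by the Dirichlet form
\[
 \mathcal E(\psi)=(2\pi)^{-d}\int_{\R^d}|\eta|^\alpha|\widehat\psi(\eta)|^2d\eta
 =c_{d,\alpha}\int_{\R^d}\int_{\R^d}\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy .
\]
The double integral runs over $\R^d\times\R^d$ rather than $D\times D$, because pairs with one point outside $D$ account for killing by jumps.

With these replacements and $0<2\theta<\alpha-d/p'$, Theorems \ref{Thm_main}, \ref{Thm_superexp} and \ref{Thm_LDP} remain true.
The process entered the proofs in only four places.

\begin{itemize}
\item Proposition \ref{Prop_moment} used the strong Markov property and the characteristic function of the increments.
Now $w(\eta)=(1+|\eta|)^{2\theta}/(1+|\eta|^\alpha)$, which again lies in $L^{p'}(\R^d)$.
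\item The definition of $\Phi$, Proposition \ref{Prop_local} and Lemma \ref{Lem_good} used that the energy space embeds continuously in $L^{2p}(\R^d)$ and compactly in $L^{2p}$ of each ball.
This holds for $W^{\alpha/2,2}(\R^d)$ because $2p<2d/(d-\alpha)$; see \cite[Sections 6 and 7]{DPV12}.
\item Theorem \ref{Thm_DV} is proved in the cited sources for a class of symmetric Markov processes that contains the stable process killed on leaving a bounded smooth domain.
\item Lemma \ref{Lem_upper} used the Feynman--Kac formula, the square integrability of the density at time one, and the convexity of $I$.
The first two hold as before.
Convexity follows from the double integral above, since the Euclidean norm on $\R^2$ is $1$-Lipschitz.
\end{itemize}

\end{document}
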